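\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\g}{\gamma}
\renewcommand{\d}{\delta}
\renewcommand{\k}{\kappa}
\renewcommand{\o}{\omega}
\newcommand{\la}{\lambda}

\newcommand{\ps}{\emptyset}
\newcommand{\sst}{\subseteq}
\newcommand{\rest}{\upharpoonright}

\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\ce}{\mathcal E}
\newcommand{\ci}{\mathcal I}
\newcommand{\cp}{\mathcal P}
\newcommand{\cu}{\mathcal U}

\newcommand{\seq}[1]{\left<#1\right>}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Nt}{\operatorname{Nt}}
\newcommand{\ord}{\operatorname{ord}}
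\newcommand{\op}{^{\mathrm{op}}}

\title{Noetherian types of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the Noetherian type of a topological space with the Noetherian types of its finite powers.
We construct in ZFC a Tychonoff space which has no open-in-finite base although its square has one, answering a question of Balogh, Bennett, Burke, Gruenhage, Lutzer, and Mashburn.
In fact, the Noetherian type can fall from above any given cardinal to $\omega$ at any given finite exponent.
We also prove that all finite powers of a compact space have the same Noetherian type, whereas the product of two different compact spaces can have a smaller Noetherian type than both factors.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to decide whether the square of a topological space can have a smaller Noetherian type than the space itself.
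A base is \emph{$\k\op$-like} if each of its members is contained in fewer than $\k$ members.
The \emph{Noetherian type} $\Nt(X)$, introduced by Peregudov in \cite{peregudov}, is the least infinite $\k$ such that $X$ has a $\k\op$-like base.
Spaces with $\Nt(X)=\o$ are also called \emph{open-in-finite}, or OIF.
It goes back to Malykhin \cite{malykhin} that all sufficiently large infinite powers of a space are OIF.
In \cite{oif}, Balogh, Bennett, Burke, Gruenhage, Lutzer, and Mashburn asked whether $X$ must be OIF when $X^2$ is.
Later, Milovich in \cite{milovich} connected Noetherian types with the Tukey ordering of local bases.
The closest work to ours is that of Kojman, Milovich, and Spadaro in \cite{kms}.
Using directed sets of Todorcevic from \cite{directed}, they found two spaces with $\Nt(X\times Y)<\min\set{\Nt(X),\Nt(Y)}$.
They also proved that $\Nt(X^2)=\Nt(X)$ in several classes of compact spaces.
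For instance, they showed that every base of a homogeneous compact space $X$ of regular weight contains an $\Nt(X)\op$-like base.
As far as we know, the problem about squares has remained open, both in general and for compact spaces.

Our examples have a parallel in the work of Kuzeljevic and Todorcevic on cofinal types in \cite{kt}.
They separate directed sets by asking whether there is a cofinal family with no large bounded subfamily.
The directed set $[\o_2]^{\le\o}$ has such a family.
On the other hand, they place a copy of the non-stationary ideal at each node of a Souslin tree, and use the completeness of these ideals to find an uncountable bounded subfamily inside every cofinal family of the resulting directed set.
We work with bases, placing a complete filter at each coordinate of a product.
A single directed set cannot produce the example we need, since $D\times D$ and $D$ always have the same cofinal type.
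So in our space the obstruction comes from the way in which a base covers the whole space.

We now describe the contents of the paper.
The second section fixes the terminology and gives a criterion for a space to be OIF.
In the third section we settle the compact case, with no assumption on the weight, on homogeneity, or on the axioms of set theory.

\begin{theorem}\label{compact}
 Let $X$ be a compact Hausdorff space. Then:
 \begin{enumerate}
  \item every base of $X$ contains an $\Nt(X)\op$-like base;
  \item $\Nt(X^n)=\Nt(X)$ for every positive integer $n$;
  \item $\Nt(D)\le\Nt(X)$ for every dense subspace $D$ of $X$.
 \end{enumerate}
\end{theorem}

In the fourth section we prove our main result. Its case $n=1$, $\mu=\o$ gives a negative answer to the question from \cite{oif}.

\begin{theorem}\label{main}
 For every positive integer $n$ and every infinite cardinal $\mu$ there is a zero-dimensional Hausdorff space $X$ such that $\Nt(X^m)>\mu$ for $1\le m\le n$, and $\Nt(X^m)=\o$ for $n<m<\o$.
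\end{theorem}

The last section shows that Theorem \ref{compact}(2) does not extend to products with different factors. We know of no earlier compact example of this kind.

\begin{theorem}\label{pair}
 For every infinite cardinal $\mu$ there are zero-dimensional compact Hausdorff spaces $K_0$ and $K_1$ such that $\Nt(K_0)>\mu$, $\Nt(K_1)>\mu$, and $\Nt(K_0\times K_1)=\o$.
\end{theorem}

\section{Preliminaries}

All spaces are non-empty and Hausdorff, and bases consist of non-empty sets.
The weight of $X$ is denoted by $w(X)$.
We call a family of open subsets of $X$ \emph{$\k\op$-like} if every non-empty open subset of $X$ is contained in fewer than $\k$ of its members.
For bases this agrees with the definition in the introduction, because every non-empty open set contains a member of the base.
A filter is \emph{$\k$-complete} if it is closed under intersections of fewer than $\k$ sets.

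An indexed family $\seq{a_\xi:\xi\in A}$ is a \emph{$\Delta$-system with root $r$} if $a_\xi\cap a_\eta=r$ for all distinct $\xi,\eta\in A$.
We use the $\Delta$-system lemma in two forms.
Let $\k$ be regular and uncountable, and let $\seq{a_\xi:\xi<\k}$ be a sequence of sets.
Suppose that either all $a_\xi$ are finite, or all $a_\xi$ have size at most $\mu$ and $\nu^\mu<\k$ for every $\nu<\k$.
Then $\seq{a_\xi:\xi\in A}$ is a $\Delta$-system for some $A\sst\k$ of size $\k$.

\begin{lemma}\label{basic}
 Let $X$ and $Y$ be spaces.
 \begin{enumerate}
  \item $\Nt(X\times Y)\le\max\set{\Nt(X),\Nt(Y)}$.
  \item If $Y$ is an open subspace of $X$, then $\Nt(Y)\le\Nt(X)$.
  \item If $X$ is a union of finitely many open OIF subspaces, then $X$ is OIF.
 \end{enumerate}
\end{lemma}

\begin{proof}
 For (1), the products of members of two $\k\op$-like bases form a $\k\op$-like base.
 For (2), keep those members of a base of $X$ which are contained in $Y$.
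 For (3), take the union of $\o\op$-like bases of the subspaces.
\end{proof}

The next lemma is a form of the splitting argument used in \cite{malykhin} and \cite{milovich}.

\begin{lemma}\label{split}
 Suppose that $\theta$ is infinite and $w(X)\le\theta$.
 Suppose that for each $\xi<\theta$ we are given disjoint closed sets $Z^0_\xi,Z^1_\xi\sst X$, and that every non-empty open set meets both $Z^0_\xi$ and $Z^1_\xi$ for all but finitely many $\xi$.
 Then $\Nt(X)=\o$.
\end{lemma}

\begin{proof}
 Let $\set{V_\xi:\xi<\theta}$ be a base, listed with repetitions if necessary.
 Each $V_\xi$ is the union of the open sets $V_\xi\setminus Z^0_\xi$ and $V_\xi\setminus Z^1_\xi$.
 So the non-empty sets of the form $V_\xi\setminus Z^i_\xi$ form a base.
 A non-empty open set can be contained in $V_\xi\setminus Z^i_\xi$ only if it misses $Z^i_\xi$, and this happens for finitely many pairs $(\xi,i)$.
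\end{proof}

\section{Bases in compact spaces}

In this section we prove Theorem \ref{compact}.
Throughout the section, $Y$ is a compact space and $\cb$ is a base of $Y$.
For $B\in\cb$ and $y\in Y$ let
\[
 s(B)=\abs{\set{B'\in\cb:B\sst B'}}\quad\text{and}\quad\ord(y)=\abs{\set{B'\in\cb:y\in B'}}.
\]
Note that $\ord(y)$ is infinite when $y$ is not isolated, and that $\set{y}\in\cb$ when $y$ is isolated.
For an infinite cardinal $\nu$ let
\[
 Y_\nu=\set{y\in Y:\ord(y)\le\nu}\quad\text{and}\quad\cb_\nu=\set{B\in\cb:B\cap Y_\nu\neq\ps}.
\]
The first lemma is proved by the closing-off argument familiar from Mi\v s\v cenko's theorem on point-countable bases \cite{miscenko}.

\begin{lemma}\label{low}
 For every infinite cardinal $\nu$, the set $Y_\nu$ is closed and $\abs{\cb_\nu}\le\nu$.
\end{lemma}

\begin{proof}
 We define an increasing sequence of sets $D_k\sst Y_\nu$ $(k<\o)$ of size at most $\nu$.
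 Let $D_0=\ps$.
 Given $D_k$, let $\ca_k$ be the family of members of $\cb$ which meet $D_k$, so $\abs{\ca_k}\le\nu$.
 For each finite $\ce\sst\ca_k$ which does not cover $Y_\nu$, put a point of $Y_\nu\setminus\bigcup\ce$ into $D_{k+1}$.
 Let $D=\bigcup_{k<\o}D_k$ and $\ca=\bigcup_{k<\o}\ca_k$.

 Every member of $\cb$ which meets $\overline D$ belongs to $\ca$.
 Since $\abs{\ca}\le\nu$, it follows that $\overline D\sst Y_\nu$.
 Suppose that $z\in Y_\nu\setminus\overline D$.
 By compactness, $\overline D$ is covered by a finite family $\ce\sst\ca$ with $z\notin\bigcup\ce$.
 Then $\ce\sst\ca_k$ for some $k$, so $D_{k+1}$ has a point outside $\bigcup\ce$, which is impossible.
 Hence $Y_\nu=\overline D$ and $\cb_\nu=\ca$.
\end{proof}

\begin{lemma}\label{greedy}
 For $\a<\d$, let $K_\a\sst N_\a\sst Y$, where $K_\a$ is compact and $N_\a$ is open.
 Suppose that $\ord(z)>\abs{\a}$ whenever $z\in K_\a$ is not isolated in $Y$.
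 Then there are finite families $\ce_\a\sst\cb$ $(\a<\d)$ such that:
 \begin{enumerate}
  \item $\ce_\a$ covers $K_\a$, and each member of $\ce_\a$ meets $K_\a$ and is contained in $N_\a$;
  \item if $B\in\cb$ is not a singleton, then $B\in\ce_\a$ holds for at most one $\a$ when $s(B)$ is finite, and for at most $s(B)$ many $\a$ when $s(B)$ is infinite.
 \end{enumerate}
\end{lemma}

\begin{proof}
 We choose the families by recursion.
 Call $B\in\cb$ \emph{available at stage $\a$} if $B$ is a singleton, or $B\notin\bigcup_{\b<\a}\ce_\b$, or $s(B)$ is infinite and $\a<s(B)$.
 Condition (2) will hold if we only use available sets.
 So, by compactness, it is enough to show that each $z\in K_\a$ belongs to an available set contained in $N_\a$.

 This is clear if $z$ is isolated.
 Suppose that $z$ is not isolated, and that no member of $\ca=\set{B\in\cb:z\in B\sst N_\a}$ is available.
 Then $\ca\sst\bigcup_{\b<\a}\ce_\b$, and for each $B\in\ca$ the cardinal $s(B)$ is either finite or at most $\abs{\a}$.
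 Every member of $\cb$ containing $z$ includes a member of $\ca$, so $\ord(z)\le\sum_{B\in\ca}s(B)$.
 This sum is finite if $\a$ is finite, and it is at most $\abs{\a}$ otherwise.
 In both cases we have a contradiction.
\end{proof}

\begin{lemma}\label{shrink}
 There is a set $\cp$ of pairs $(K,B)$, where $K$ is compact and $K\sst B\in\cb$, such that:
 \begin{enumerate}
  \item whenever $N$ is open and $y\in N$, there is $(K,B)\in\cp$ with $y\in K\sst B\sst N$;
  \item each $B\in\cb$ occurs in finitely many pairs from $\cp$ when $s(B)$ is finite, and in at most $s(B)$ pairs when $s(B)$ is infinite.
 \end{enumerate}
\end{lemma}

\begin{proof}
 In this proof $\nu$ and $\la$ range over infinite cardinals not exceeding $\abs{\cb}+\aleph_0$.
 For $B\in\cb$, let $r(B)$ be the least $\nu$ such that $B\in\cb_\nu$.
 Note that $B\sst B'$ implies $r(B)\ge r(B')$.
 We apply Lemma \ref{greedy} to lists of two kinds.

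 There is only one list of the first kind.
 Its entries of level $\nu$ are the pairs
 \[
  \textstyle\left(\overline{B_1}\setminus\bigcup\ce,\ B_0\right),
 \]
 where $B_0,B_1\in\cb_\nu$, $\overline{B_1}\sst B_0$, and $\ce\sst\cb_\nu$ is a finite cover of $Y_\nu$.
 By Lemma \ref{low} there are at most $\nu$ entries of level at most $\nu$.
 Well-order all the entries so that the levels do not decrease.
 If the $\a$th entry has level $\nu$, then $\abs{\a}\le\nu$, and its compact set misses $Y_\nu$.
 So Lemma \ref{greedy} applies.

 For each $\la$ there is a list of the second kind.
 Its entries are the pairs
 \[
  \left(\overline{B_1}\cap Y_\la,\ B_0\right),
 \]
 where $r(B_0)=r(B_1)=\la$ and $\overline{B_1}\sst B_0$.
 By Lemma \ref{low} these first coordinates are compact, and we may list the entries in order type at most $\la$.
 Since $B_0$ misses $Y_\nu$ for all $\nu<\la$, every non-isolated point $z$ of $B_0$ satisfies $\ord(z)\ge\la$.
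 So Lemma \ref{greedy} applies again.
 Every set $B$ which it selects for this list meets $Y_\la$ and is contained in some $B_0$ with $r(B_0)=\la$.
 Thus $r(B)=\la$, and so each member of $\cb$ is selected for at most one list of the second kind.

 Now take an entry $(K,B_0)$ of any list, and let $\ce'$ be the finite cover of $K$ selected for it.
 Choose compact sets $K_B\sst B$ $(B\in\ce')$ whose union is $K$, and put into $\cp$ those pairs $(K_B,B)$ for which $K_B\neq\ps$.
 A singleton $B$ can occur only in the pair $(B,B)$.
 Any other $B$ is selected for at most two lists, so (2) follows from Lemma \ref{greedy}(2).

 To prove (1), it is enough to find an entry $(K,B_0)$ with $y\in K$ and $B_0\sst N$.
 Let $\la=\ord(y)+\aleph_0$.
 Then $y\in Y_\la$, so $r(B)\le\la$ whenever $y\in B\in\cb$.
 Suppose first that there is $B_0\in\cb$ with $y\in B_0\sst N$ and $r(B_0)=\la$.
 Take $B_1\in\cb$ with $y\in B_1$ and $\overline{B_1}\sst B_0$.
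 Then $r(B_1)=\la$, and $(\overline{B_1}\cap Y_\la,B_0)$ is the required entry.
 Suppose now that there is no such $B_0$.
 Take any $B_0,B_1\in\cb$ with $y\in B_1$ and $\overline{B_1}\sst B_0\sst N$, and let $\nu=r(B_1)$.
 Then $B_0,B_1\in\cb_\nu$ and $\nu<\la$, so $y\notin Y_\nu$.
 Since $Y_\nu$ is compact, it has a finite cover $\ce\sst\cb_\nu$ with $y\notin\bigcup\ce$.
 Then $(\overline{B_1}\setminus\bigcup\ce,B_0)$ is the required entry.
\end{proof}

\begin{theorem}\label{transfer}
 Let $X$ be compact and let $n$ be a positive integer.
 Then every base $\ca$ of $X$ contains an $\Nt(X^n)\op$-like base of $X$.
\end{theorem}

\begin{proof}
 Let $Y=X^n$ and $\k=\Nt(Y)$.
 Let $\cb$ be a $\k\op$-like base of $Y$, and let $\cp$ be given by Lemma \ref{shrink}.
 For $(K,B)\in\cp$, the set $\set{x\in X:(x,\dots,x)\in K}$ is compact.
 Cover it by a finite family $\ca_{K,B}\sst\ca$ such that $U^n\sst B$ for each $U\in\ca_{K,B}$.
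 Let $\ca'$ be the union of all these families.

 Suppose that $N\sst X$ is open and $x\in N$.
 There is $(K,B)\in\cp$ with $(x,\dots,x)\in K\sst B\sst N^n$.
 Some $U\in\ca_{K,B}$ contains $x$, and $U\sst N$ because $U^n\sst N^n$.
 So $\ca'$ is a base.

 Suppose that $O\sst X$ is non-empty and open, and take $B^*\in\cb$ with $B^*\sst O^n$.
 If $O\sst U\in\ca_{K,B}$, then $B^*\sst B$.
 There are $s(B^*)$ such sets $B$, and each of them satisfies $s(B)\le s(B^*)$.
 By Lemma \ref{shrink}(2), the number of members of $\ca'$ containing $O$ is finite if $s(B^*)$ is finite, and at most $s(B^*)$ otherwise.
 In both cases it is less than $\k$.
\end{proof}

Part (1) of Theorem \ref{compact} is the case $n=1$ of Theorem \ref{transfer}.
Part (2) follows from Theorem \ref{transfer} and Lemma \ref{basic}(1).
For part (3), use (1) to get an $\Nt(X)\op$-like base of $X$ consisting of regular open sets.
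If $O$ is open, $B$ is regular open, and $O\cap D\sst B\cap D$, then $O\sst\overline B$ by the density of $D$, and so $O\sst B$.
Hence the traces of this base on $D$ form an $\Nt(X)\op$-like base of $D$.
Theorem \ref{compact} is now proved.

\section{Space with $\Nt(X^{n+1})<\Nt(X^n)$}

In this section we prove Theorem \ref{main}.
We first describe the filters which will be placed at the coordinates.
Let $\k$ be a regular uncountable cardinal, and let $Q(\k)$ be the set of all \emph{non-empty} subsets of $\k$, with the topology inherited from $2^\k$.
For $\a<\k$ and a finite set $e\sst\k\setminus\set{\a}$, let
\[
 [\a,e]=\set{p\in Q(\k):\a\in p\text{ and }p\cap e=\ps}.
\]
For a fixed $\a$, these sets form a local base at the point $\set{\a}$.
Call an open set $G\sst Q(\k)$ \emph{wide} if $\set{\a}\in G$ for $\k$ many $\a<\k$.
Let $\cu(\k)$ be the family of all subsets of $Q(\k)$ which contain an intersection of fewer than $\k$ wide open sets.

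\begin{lemma}\label{filter}
 Let $\k$ be a regular uncountable cardinal.
 \begin{enumerate}
  \item $\cu(\k)$ is a proper $\k$-complete filter, and for all $U,U'\in\cu(\k)$ there are $p\in U$ and $p'\in U'$ with $p\cap p'=\ps$.
  \item Suppose that $\seq{G_i:i\in I}$ is a family of open subsets of $Q(\k)$, none of which is wide, and that each point belongs to $G_i$ for fewer than $\k$ indices $i$. Then $\bigcup_{i\in I}G_i\neq Q(\k)$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 Both parts rest on the following construction.
 Let $0<\la\le\k$.
 For $j<\la$, let $A_j\sst\k$ be of size $\k$, and let $\seq{e_j(\a):\a\in A_j}$ be a $\Delta$-system of finite subsets of $\k$ with root $r_j$, such that $\a\notin e_j(\a)$.
 Let $R\sst\k$ be a set of size less than $\k$ which contains all the roots.
 Recursively choose $\a_j\in A_j$ so that
 \[
  \a_j\notin R\cup\bigcup_{i<j}\big(\set{\a_i}\cup e_i(\a_i)\big)\quad\text{and}\quad\big(e_j(\a_j)\setminus r_j\big)\cap\set{\a_i:i<j}=\ps.
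 \]
 This is possible because the sets $e_j(\a)\setminus r_j$ $(\a\in A_j)$ are pairwise disjoint, so each requirement excludes fewer than $\k$ ordinals.
 The set $p=\set{\a_j:j<\la}$ misses $R$, and it belongs to $[\a_j,e_j(\a_j)]$ for every $j<\la$.

 (1) Since $\k$ is regular, $\cu(\k)$ is closed under intersections of fewer than $\k$ sets.
 Let $U\supseteq\bigcap_{j<\la}G_j$, where $0<\la<\k$ and each $G_j$ is wide.
 By the $\Delta$-system lemma, there are $A_j$ and $e_j$ as above with $[\a,e_j(\a)]\sst G_j$ for all $\a\in A_j$.
 The construction gives an element of $U$ which has size less than $\k$ and misses any prescribed set of size less than $\k$.
 In particular $U\neq\ps$.
 Choose such an element $p\in U$, and then choose $p'\in U'$ which misses $p$.

 (2) Suppose that the family covers $Q(\k)$.
 For each $\a<\k$ choose $i(\a)\in I$ and $e(\a)$ with $[\a,e(\a)]\sst G_{i(\a)}$.
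 No $G_i$ is wide, so each index is chosen fewer than $\k$ times.
 Thus there is $A\sst\k$ of size $\k$ on which $\a\mapsto i(\a)$ is one-to-one and the sets $e(\a)$ form a $\Delta$-system.
 Run the construction with $\la=\k$, $A_j=A$, and $e_j=e$.
 The resulting point belongs to $G_{i(\a_j)}$ for all $j<\k$, which is a contradiction.
\end{proof}

For the rest of the section, fix an infinite cardinal $\mu$ and a cardinal $\theta$ such that $\theta=\beth_\theta$ and $\cf(\theta)=\mu^+$.
Such a $\theta$ exists because the fixed points of the beth function form a closed unbounded class.
Note that $\theta=\aleph_\theta$ is a strong limit cardinal.
Write $\mu^+=\aleph_\d$, and for $\xi<\theta$ let
\[
 \k_\xi=\aleph_{\d+\xi+1},\qquad Q_\xi=Q(\k_\xi),\qquad\cu_\xi=\cu(\k_\xi).
\]
Then $\k_\xi$ is regular, and
\begin{equation}\label{growth}
 \cf(\theta)+\abs{\xi}+\sup_{\eta<\xi}\k_\eta<\k_\xi<\theta.
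\end{equation}

For $T\sst\theta$ let $F_T=\prod_{\xi\in T}Q_\xi$, with the product topology.
A \emph{basic box} in $F_T$ is a non-empty product $\prod_{\xi\in T}V_\xi$ in which each $V_\xi$ is the trace on $Q_\xi$ of a standard basic open subset of $2^{\k_\xi}$, and the \emph{support} $\set{\xi\in T:V_\xi\neq Q_\xi}$ is finite.
By (\ref{growth}), there are fewer than $\k_\xi$ basic boxes in $F_{T\cap\xi}$.

Suppose now that $T\sst\theta$ has size $\theta$.
A \emph{$T$-cell} is a product $\prod_{\xi\in T}C_\xi$ of non-empty sets $C_\xi\sst Q_\xi$ such that:
\begin{itemize}
 \item $C_\xi\in\cu_\xi$ for all but finitely many $\xi\in T$;
 \item there is $\g<\theta$ such that $C_\xi=Q_\xi$ for all $\xi\in T\setminus\g$.
\end{itemize}
Since $\theta$ is a strong limit, there are at most $\theta$ many $T$-cells.
Let $\seq{C^T_\tau:\tau<\theta}$ be a list in which every $T$-cell appears $\theta$ times.
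Let $\Theta=\theta\cup\set{\infty}$ be the one-point compactification of the discrete space $\theta$.
In the manner of the Alexandroff duplicate, we define
\[
 X_T=\big(F_T\times\set{\infty}\big)\cup\bigcup_{\tau<\theta}\big(C^T_\tau\times\set{\tau}\big),
\]
with the topology inherited from $F_T\times\Theta$.
This is a zero-dimensional Hausdorff space of weight at most $\theta$, and each $C^T_\tau\times\set{\tau}$ is open in it.

\begin{lemma}\label{square}
 If $T\sst\theta$ has size $\theta$ and $W$ is a space of weight at most $\theta$, then $\Nt(X_T\times X_T\times W)=\o$.
\end{lemma}

\begin{proof}
 For $\xi\in T$ define subsets of $X_T\times X_T\times W$ by
 \begin{align*}
  Z^0_\xi&=\set{\big((x,\tau),(x',\tau'),w\big):x(\xi)=x'(\xi)},\\
  Z^1_\xi&=\set{\big((x,\tau),(x',\tau'),w\big):x(\xi)\cap x'(\xi)=\ps}.
 \end{align*}
 These sets are closed, and they are disjoint because $\ps\notin Q_\xi$.

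 Let $O\sst X_T$ be non-empty and open.
 The cell $F_T$ appears infinitely often in the list, so $O$ meets $C^T_\tau\times\set{\tau}$ for some $\tau<\theta$.
 Hence $O$ contains a non-empty set $\left(\prod_{\xi\in T}D_\xi\right)\times\set{\tau}$, where $D_\xi\in\cu_\xi$ for all but finitely many $\xi$.
 Let $O'\sst X_T$ be another non-empty open set, with corresponding sets $D'_\xi$.
 If $D_\xi,D'_\xi\in\cu_\xi$, then by Lemma \ref{filter}(1) the set $D_\xi\times D'_\xi$ contains both a pair of equal sets and a pair of disjoint sets.
 Thus, for every non-empty $O''\sst W$, the set $O\times O'\times O''$ meets $Z^0_\xi$ and $Z^1_\xi$ for all but finitely many $\xi\in T$.
 Since $\abs{T}=\theta$, Lemma \ref{split} applies.
\end{proof}

Next we consider products without a repeated factor.
Fix pairwise disjoint sets $T_1,\dots,T_m\sst\theta$ of size $\theta$, where $m\ge1$.
Let $T=T_1\cup\dots\cup T_m$ and
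\[
 Y=X_{T_1}\times\dots\times X_{T_m}.
\]
We regard $Y$ as a subspace of $F_T\times\Theta^m$, and write its points as $(y,\tau_1,\dots,\tau_m)$.

Let $\xi<\theta$, $V\sst F_{T\cap\xi}$, and $B\sst Y$.
We say that $B$ is \emph{$\xi$-large over $V$} if there are an ordinal $\g$ with $\xi\le\g<\theta$, and sets $U_\eta\in\cu_\eta$ $(\eta\in T\setminus\xi)$ with $U_\eta=Q_\eta$ for $\eta\ge\g$, such that $B$ contains every point $(y,\tau_1,\dots,\tau_m)$ of $Y$ satisfying
\[
 y\rest\xi\in V,\qquad y(\eta)\in U_\eta\text{ for all }\eta\in T\setminus\xi,\qquad\tau_1,\dots,\tau_m\in\theta\setminus\g.
\]
We call $\g$ a \emph{bound} and the sets $U_\eta$ \emph{witnesses}.
A bound can always be increased, and $V$ can always be replaced by a subset.
We say that $B$ is \emph{large} if it is $0$-large over the one-point space $F_\ps$.

\begin{lemma}\label{common}
 Let $V=\prod_{\eta\in T\cap\xi}V_\eta$ be non-empty, with $V_\eta=Q_\eta$ for all but finitely many $\eta$.
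 Then the intersection of at most $\mu$ sets which are $\xi$-large over $V$ contains a non-empty open subset of $Y$.
\end{lemma}

\begin{proof}
 Since $\cf(\theta)>\mu$, the given sets have a common bound $\g$.
 For $\eta\in T\setminus\xi$, let $U_\eta$ be the intersection of their witnesses at $\eta$.
 Then $U_\eta\in\cu_\eta$ because $\mu<\k_\eta$, and $U_\eta=Q_\eta$ for $\eta\ge\g$.
 Therefore
 \[
  V\times\prod_{\eta\in T\setminus\xi}U_\eta=C_1\times\dots\times C_m,
 \]
 where $C_i$ is a $T_i$-cell.
 Choose $\tau_i\in\theta\setminus\g$ with $C^{T_i}_{\tau_i}=C_i$.
 Then $\prod_{i=1}^m(C_i\times\set{\tau_i})$ is a non-empty open subset of $Y$ contained in all the given sets.
\end{proof}

For $\xi\in T$, $V\sst F_{T\cap\xi}$, and $B\sst Y$, let $G_\xi(B,V)$ be the union of all open sets $N\sst Q_\xi$ such that $B$ is $(\xi+1)$-large over $V\times N$.

\begin{lemma}\label{stepdown}
 If $G_\xi(B,V)$ is wide, then $B$ is $\xi$-large over $V$.
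\end{lemma}

\begin{proof}
 There is $A\sst\k_\xi$ of size $\k_\xi$ such that for each $\a\in A$ the point $\set{\a}$ has an open neighborhood $N_\a$ for which $B$ is $(\xi+1)$-large over $V\times N_\a$.
 Since $\cf(\theta)<\k_\xi$ and $\k_\xi$ is regular, we may shrink $A$, keeping its size, so that one bound $\g>\xi$ works for all $\a\in A$.
 Let $U^\a_\eta$ be the corresponding witnesses, and put
 \[
  U_\xi=\bigcup_{\a\in A}N_\a,\qquad U_\eta=\bigcap_{\a\in A}U^\a_\eta\quad\text{for }\eta\in T\setminus(\xi+1).
 \]
 The set $U_\xi$ is open and wide, so $U_\xi\in\cu_\xi$.
 For $\eta>\xi$ we have $\abs{A}<\k_\eta$, so $U_\eta\in\cu_\eta$, and $U_\eta=Q_\eta$ if $\eta\ge\g$.
 These sets witness that $B$ is $\xi$-large over $V$ with bound $\g$.
\end{proof}

\begin{theorem}\label{lower}
 $\Nt(Y)>\mu$.
\end{theorem}

\begin{proof}
 Suppose that $\cb$ is a $\mu\op$-like base of $Y$.
 We will find a point all of whose neighborhoods from $\cb$ are large, and then show that there is no such point.

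 Fix $\xi\in T$.
 Consider the sets $G_\xi(B,V)$, indexed by the pairs $(B,V)$ in which $B\in\cb$ and $V$ is a basic box in $F_{T\cap\xi}$.
 If $p\in G_\xi(B,V)$, then $B$ is $(\xi+1)$-large over $V\times\set{p}$.
 For fixed $p$ and $V$, this can hold for fewer than $\mu$ members $B$ of $\cb$, by Lemma \ref{common}.
 There are fewer than $\k_\xi$ boxes $V$, so each $p\in Q_\xi$ belongs to $G_\xi(B,V)$ for fewer than $\k_\xi$ pairs $(B,V)$.
 By Lemma \ref{filter}(2), there is a point $x(\xi)\in Q_\xi$ which belongs to none of those sets $G_\xi(B,V)$ that are not wide.
 Doing this for each $\xi\in T$, we obtain $x\in F_T$.
 By Lemma \ref{stepdown}, for all $\xi\in T$, all $B\in\cb$, and all basic boxes $V$ in $F_{T\cap\xi}$,
 \begin{equation}\label{generic}
  x(\xi)\in G_\xi(B,V)\ \Longrightarrow\ B\text{ is $\xi$-large over }V.
 \end{equation}

 Let $x^*=(x,\infty,\dots,\infty)\in Y$, and suppose that $x^*\in B\in\cb$.
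 We claim that $B$ is large.
 There are a basic box $V^*$ in $F_T$ containing $x$, and a finite set $E\sst\theta$, such that $Y\cap\left(V^*\times(\Theta\setminus E)^m\right)\sst B$.
 So, for every $\xi<\theta$ above $E$ and above the support of $V^*$, the set $B$ is $\xi$-large over the projection of $V^*$ to $F_{T\cap\xi}$.
 Let $\xi$ be the least ordinal such that $B$ is $\xi$-large over some basic box $V$ in $F_{T\cap\xi}$ containing $x\rest\xi$.

 Suppose that the support of $V$ is non-empty, and let $\zeta<\xi$ be its maximum.
 Let $V'$ be the projection of $V$ to $F_{T\cap\zeta}$, and let $N$ be the factor of $V$ at $\zeta$.
 Using $Q_\eta$ as the witness at each $\eta\in T$ with $\zeta<\eta<\xi$, we see that $B$ is $(\zeta+1)$-large over $V'\times N$.
 Since $x(\zeta)\in N$, we have $x(\zeta)\in G_\zeta(B,V')$.
 By (\ref{generic}), $B$ is $\zeta$-large over $V'$, contradicting the minimality of $\xi$.
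 Thus $V=F_{T\cap\xi}$.
 Using $Q_\eta$ as the witness at each $\eta\in T\cap\xi$, we conclude that $B$ is large.

 Finally, pick $\xi\in T$ and $\a\in x(\xi)$, and let
 \[
  O=\set{(y,\tau_1,\dots,\tau_m)\in Y:\a\in y(\xi)}.
 \]
 This is an open neighborhood of $x^*$, so there is $B\in\cb$ with $x^*\in B\sst O$.
 By the claim, $B$ is large.
 The set $Y\setminus O$ is also large, because $\set{p\in Q_\xi:\a\notin p}$ is open and wide.
 By Lemma \ref{common}, $B$ meets $Y\setminus O$, which is a contradiction.
\end{proof}

Now let $n$ be a positive integer.
Partition $\theta$ into sets $T_1,\dots,T_n$ of size $\theta$, and let $X$ be the topological sum of $X_{T_1},\dots,X_{T_n}$.
If $1\le m\le n$, then $X_{T_1}\times\dots\times X_{T_m}$ is an open subspace of $X^m$.
So $\Nt(X^m)>\mu$ by Theorem \ref{lower} and Lemma \ref{basic}(2).
If $n<m<\o$, then $X^m$ is a finite sum of products of the spaces $X_{T_i}$, and each of these products has a repeated factor.
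So $\Nt(X^m)=\o$ by Lemma \ref{square} and Lemma \ref{basic}(3).
Theorem \ref{main} is now proved.

\section{Compact spaces with $\Nt(K_0\times K_1)<\min\set{\Nt(K_0),\Nt(K_1)}$}

In this section we prove Theorem \ref{pair}.
As in \cite{kms}, the starting point is a pair of directed sets whose product has the maximal cofinal type although neither factor does.
Fix an infinite cardinal $\mu$.
From now on let $\la=(2^\mu)^+$ and $\theta=\la^{++}$.
Then $\theta^\mu=\theta$, and $\nu^\mu<\theta$ for all $\nu<\theta$.
We need two known partition results.
The first is the consequence for two colors of the relation $\mathrm{Pr}_1(\la^{++},\la^{++},\la^{++},\la)$, which holds for every regular $\la$.

\begin{theorem}[Shelah, see \cite{shelah}]\label{coloring}
 There is $c:[\theta]^2\to2$ with the following property.
 Whenever $i<2$ and $\ca$ is a family of $\theta$ pairwise disjoint non-empty subsets of $\theta$, each of size at most $\mu$, there are distinct $a,b\in\ca$ such that $c(\set{\a,\b})=i$ for all $\a\in a$ and $\b\in b$.
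\end{theorem}

The second is valid for every regular $\theta$ such that $\nu^\mu<\theta$ for all $\nu<\theta$.

\begin{theorem}[Erd\H os and Rado, see \cite{ehmr}]\label{er}
 $\theta\to(\theta,\mu^+)^2$.
\end{theorem}

Fix $c$ as in Theorem \ref{coloring}.
Following Galvin's method for products of chain conditions \cite{galvin}, we use the homogeneous sets of the two colors.
For $i<2$, let $\ci_i$ be the ideal of all finite unions of $i$-homogeneous subsets of $\theta$ of size at most $\mu$.
Then $\abs{\ci_i}=\theta$, and $\ci_i$ contains all singletons.
Moreover, $\ci_0\cap\ci_1$ consists of finite sets, since an infinite member would have an infinite subset homogeneous in both colors.

\begin{lemma}\label{calibre}
 Let $i<2$, and let $\seq{a_\xi:\xi<\theta}$ be a sequence in $\ci_i$.
 Then there is $A\sst\theta$ of size $\mu$ such that $\bigcup_{\xi\in A}a_\xi\in\ci_i$.
\end{lemma}

\begin{proof}
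 Passing to a subsequence, we may assume that the sets $a_\xi$ form a $\Delta$-system with root $r$, and that there is $k<\o$ such that each $a_\xi$ is a union of $i$-homogeneous sets $a_\xi^0,\dots,a_\xi^k$.
 Call a pair $\set{\xi,\eta}$ \emph{good} if $c(\set{\a,\b})=i$ for all $\a\in a_\xi\setminus r$ and $\b\in a_\eta\setminus r$.
 By Theorem \ref{coloring}, every set of $\theta$ indices contains a good pair.
 By Theorem \ref{er}, there is a set $A$ of size $\mu$ all of whose pairs are good.
 For each $l\le k$, the set $\bigcup_{\xi\in A}(a^l_\xi\setminus r)$ is $i$-homogeneous and has size at most $\mu$.
 Since $r\in\ci_i$, it follows that $\bigcup_{\xi\in A}a_\xi\in\ci_i$.
\end{proof}

For $i<2$, let $H_i$ be the set of all $h:\ci_i\to2$ such that $a\sst b$ implies $h(a)\le h(b)$.
This is a closed subspace of $2^{\ci_i}$.
Let $\mathbf 0$ denote the constant zero function, let
\[
 L_i=(H_i\setminus\set{\mathbf 0})\times2^\theta,
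\]
and let $K_i=L_i\cup\set{\infty}$ be the one-point compactification of $L_i$.
The sets $\set{(h,z)\in L_i:h(a)=1}$ $(a\in\ci_i)$ are compact and open, they increase with $a$, and they cover $L_i$.
Hence their complements
\[
 N_i(a)=\set{\infty}\cup\set{(h,z)\in L_i:h(a)=0}
\]
form a local base at $\infty$.
Thus $K_i$ is a zero-dimensional compact Hausdorff space of weight at most $\theta$.
For $\xi<\theta$, define $h_\xi\in H_i\setminus\set{\mathbf 0}$ by $h_\xi(a)=1$ if and only if $\xi\in a$.
The set $N_i(a)$ contains $(h_\xi,z)$ whenever $\xi\notin a$, so $L_i$ is dense in $K_i$.

\begin{lemma}\label{trace}
 If $O\sst K_i$ is non-empty and open, then $\set{\xi<\theta:O\sst N_i(\set{\xi})}$ belongs to $\ci_i$.
\end{lemma}

\begin{proof}
 Take $(h,z)\in O\cap L_i$.
 There is a finite $\ce\sst\ci_i$ such that $(h',z)\in O$ whenever $h'\in H_i\setminus\set{\mathbf 0}$ agrees with $h$ on $\ce$.
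 Let $a=\bigcup\set{d\in\ce:h(d)=0}$, so $a\in\ci_i$.
 If $\xi\notin a$, then $h'=\max\set{h,h_\xi}$ agrees with $h$ on $\ce$, and $h'(\set{\xi})=1$.
 Thus $(h',z)\in O\setminus N_i(\set{\xi})$.
 So the set in question is contained in $a$.
\end{proof}

\begin{lemma}\label{factors}
 $\Nt(K_i)>\mu$ for each $i<2$.
\end{lemma}

\begin{proof}
 Let $\cb$ be a base of $K_i$.
 For $\xi<\theta$ choose $B_\xi\in\cb$ and $a_\xi\in\ci_i$ with $N_i(a_\xi)\sst B_\xi\sst N_i(\set{\xi})$.
 By Lemma \ref{trace}, each member of $\cb$ is chosen at most $\mu$ times.
 So there is a set of $\theta$ indices on which the sets $B_\xi$ are distinct.
 By Lemma \ref{calibre}, it has a subset $A$ of size $\mu$ such that $a=\bigcup_{\xi\in A}a_\xi\in\ci_i$.
 Then the non-empty open set $N_i(a)$ is contained in $B_\xi$ for all $\xi\in A$, and so $\cb$ is not $\mu\op$-like.
\end{proof}

\begin{lemma}\label{product}
 $\Nt(K_0\times K_1)=\o$.
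\end{lemma}

\begin{proof}
 Each of the open subspaces $L_0\times K_1$ and $K_0\times L_1$ has weight at most $\theta$ and has $2^\theta$ as a factor.
 By Lemma \ref{split}, applied to the partitions given by the coordinates of this factor, both have $\o\op$-like bases.
 These two subspaces cover every point except $(\infty,\infty)$.
 A finite union of $\o\op$-like families is $\o\op$-like, so it remains to find an $\o\op$-like local base at that point.

 Enumerate $\ci_0\times\ci_1$ as $\set{(a_\xi,b_\xi):\xi<\theta}$, and let
 \[
  D_\xi=N_0(a_\xi\cup\set{\xi})\times N_1(b_\xi\cup\set{\xi}).
 \]
 These sets form a local base at $(\infty,\infty)$.
 Let $O_0\sst K_0$ and $O_1\sst K_1$ be non-empty and open.
 If $O_0\times O_1\sst D_\xi$, then $O_0\sst N_0(\set{\xi})$ and $O_1\sst N_1(\set{\xi})$.
 By Lemma \ref{trace}, the set of such $\xi$ belongs to $\ci_0\cap\ci_1$, and so it is finite.
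\end{proof}

Lemmas \ref{factors} and \ref{product} together give Theorem \ref{pair}.

\end{document}
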